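# A short proof of the $C^1$ density of stable ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila, Crovisier and Wilkinson proved that stable ergodicity is $C^1$-dense among volume-preserving partially hyperbolic $C^r$ diffeomorphisms, $r>1$. Most of their proof is devoted to making a horseshoe affine with little loss of entropy, and then turning it into a blender. We show that no linearization is needed. A pigeonhole argument on periodic orbits and one random shear produce the blender directly from the nonlinear horseshoe.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d$, with normalized volume $m$. A diffeomorphism is *partially hyperbolic* if it has a dominated splitting $TM=E^u\oplus E^c\oplus E^s$ with $E^u\neq0$ uniformly expanded and $E^s\ne0$ uniformly contracted. We write $\mathcal W^u,\mathcal W^s$ for the foliations tangent to $E^u,E^s$. Let $\mathrm{PH}$ be the space of $m$-preserving partially hyperbolic $C^1$ diffeomorphisms, with the $C^1$ topology.

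An $m$-preserving diffeomorphism is *non-uniformly Anosov* if it has a dominated splitting $TM=E\oplus F$ such that, almost everywhere, the Lyapunov exponents are positive along $E$ and negative along $F$.

**Theorem** (Avila–Crovisier–Wilkinson). *There is an open and dense set $\mathcal G\subset\mathrm{PH}$ such that every $g\in\mathcal G$ of class $C^r$, $r>1$, is ergodic, non-uniformly Anosov and Bernoulli.*

Smooth maps are dense in $\mathrm{PH}$ by [A]. So for every $r>1$, the $C^r$ elements of $\mathcal G$ form a $C^1$-open and $C^1$-dense set of stably ergodic maps among the $C^r$ elements of $\mathrm{PH}$. This gives Theorems A and A′ of [ACW2], the $C^1$ version of the Pugh–Shub conjecture [PS].

### Previous work

Density of stable ergodicity was proved for $\dim E^c=1$ by Bonatti, Matheus, Viana and Wilkinson [BMVW], and in the $C^r$ topology by Rodriguez Hertz, Rodriguez Hertz and Ures [RRU]. For center bunched maps, $C^1$ density follows from Burns–Wilkinson [BW] and Dolgopyat–Wilkinson [DW]. Rodriguez Hertz, Rodriguez Hertz, Tahzibi and Ures [RRTU] treated $\dim E^c=2$ using the blenders of Bonatti and Díaz [BD].

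To my knowledge, the only proof of the general case is that of [ACW2]. Its central problem is to construct blenders when $E^c$ has arbitrary dimension. That construction has four stages:

1. Katok's horseshoe theorem is refined to control the Oseledets splitting.
2. The Lyapunov spectrum of the horseshoe is made simple.
3. The horseshoe is made affine. This needs a reverse doubling property of its measure of maximal entropy and a delicate extraction of sparse subhorseshoes.
4. The affine horseshoe is reduced to an iterated function system, which is perturbed at random.

### What is new

The theorem is not new. The contribution is Proposition 1 below and its proof in §§3–4, which replace all four stages. That proof uses only classical facts about uniformly hyperbolic sets.

A *horseshoe* is a locally maximal hyperbolic set $\Lambda$ on which $f$ is conjugate to an irreducible subshift of finite type with entropy $h>0$. Let $E$ and $F$ be its unstable and stable bundles. Let $W^+(y)$ and $W^-(y)$ be the unstable and stable manifolds of a point $y$, and put $W^\pm(A)=\bigcup_{y\in A}W^\pm(y)$.

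Call $\Lambda$ *$(\lambda,\varepsilon)$-thick* if for some $k\geq1$, at every point of $\Lambda$,
$$\|Df^{-k}|E\|,\ \|Df^{k}|F\|<e^{-\lambda k},\qquad \operatorname{Jac}(Df^k|E),\ \operatorname{Jac}(Df^{-k}|F)<e^{(h+\varepsilon)k}.$$
This condition is unchanged when $f$ is replaced by $f^{-1}$. It persists for the continuation $\Lambda_g$ when $g$ is $C^1$-close to $f$.

For $f\in \mathrm{PH}$, call $\Lambda$ a *blender for $f$* if the set
$$\{x\in M:\ \mathcal W^u(x)\cap W^-(\Lambda)\neq\emptyset\}$$
has nonempty interior. Robustness is not part of this definition; we state it separately.

**Proposition 1.** *Given $a,\lambda>0$ and $\theta\in(0,1]$, put*
$$L=\lceil 8a/(\lambda\theta)\rceil,\qquad \varepsilon=\lambda/(32L).$$
*Let $f\in\mathrm{PH}$ be $C^2$, with $\|Df\|\le e^a$ and with $E^u$ $\theta$-Hölder. Let $\Lambda$ be a $(\lambda,\varepsilon)$-thick horseshoe of $f$. Then every neighborhood of $f$ in $\mathrm{PH}$ contains a nonempty open set of maps $g$ for which $\Lambda_g$ is a blender.*

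Two observations make linearization unnecessary. First, we follow orbits for time $n$ but work at a scale far below $e^{-an}$. At that scale Hölder continuity already makes strong unstable disks as flat as we need. Second, periodic orbits of period $2Ln$ give a recurrent family of such disks by a short counting argument (Lemma 3).

The overall strategy and the use of horseshoes of almost full entropy come from [RRTU] and [ACW2]. The idea of obtaining a recurrent family by random translations goes back to Moreira–Yoccoz [MY] and Moreira–Silva [MS], and is also used in [ACW2]. We use no result of [ACW2].

## 2. Quoted results

The results (F1)–(F6) are also inputs to the proof in [ACW2], while (F7) and (F8) are classical. For a regular point $x$, let $E^+(x)$ and $E^-(x)$ be the sums of the Oseledets spaces with positive and negative exponents. For a $C^r$ map, $r>1$, let $W^\pm(x)$ be the Pesin manifolds tangent to them.

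**(F1)** [ACW1] A generic $m$-preserving $C^1$ diffeomorphism either has all its exponents zero almost everywhere or is non-uniformly Anosov. In particular, non-uniformly Anosov maps are dense in $\mathrm{PH}$.

**(F2)** [A] The $C^\infty$ maps are dense among $m$-preserving $C^1$ diffeomorphisms.

**(F3)** A map in $\mathrm{PH}$ is *accessible* if any two points are joined by a path made of finitely many arcs in leaves of $\mathcal W^u$ and $\mathcal W^s$. Accessibility holds on an open and dense subset of $\mathrm{PH}$ [DW]. If $f\in\mathrm{PH}$ is accessible and $C^r$, $r>1$, then almost every orbit is dense [Br, BDP, Z].

In (F4)–(F6), $f$ preserves $m$ and is $C^r$, $r>1$.

**(F4)** [P] The set where no exponent vanishes is, mod 0, a countable union of ergodic components of positive volume. On each of them the entropy is the sum of the positive exponents, and $f$ is Bernoulli if all its powers are ergodic there.

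**(F5)** [RRTU, Theorem A] For a hyperbolic periodic orbit $\gamma$, let $H^\pm(\gamma)$ be the set of regular points $x$ such that $W^\pm(x)$ has a transverse intersection with $W^\mp(\gamma)$. If both sets have positive volume, then they coincide mod 0 and $f$ is ergodic on them.

**(F6)** (Katok [K], [KH, Supplement]; see also [G], [BCS, §2].) Let $\mu$ be an ergodic hyperbolic measure of positive entropy. Given $\varepsilon>0$ and a weak-$*$ neighborhood of $\mu$, there is a horseshoe with entropy greater than $h_\mu(f)-\varepsilon$, all of whose invariant probability measures lie in that neighborhood.

**(F7)** (See [PSW, §4].) Every $f\in\mathrm{PH}$ has a neighborhood and an exponent $\theta\in(0,1]$ such that $E^u_g$ and $E^s_g$ are $\theta$-Hölder for every $C^2$ map $g$ in that neighborhood. The Hölder constant may depend on $g$.

**(F8)** (See [KH, Chapters 6 and 18] and [Bo, Chapters 3 and 4].) Let $\Lambda$ be a horseshoe of $f$.

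(a) There is a neighborhood $U$ of $\Lambda$ such that, for all $g$ that are $C^1$-close to $f$, the set $\Lambda_g=\bigcap_i g^i(U)$ is a horseshoe conjugate to $\Lambda$. Every point whose forward $g$-orbit stays in $U$ belongs to $W^-(\Lambda_g)$.

(b) Suppose that $f$ is $C^2$ and preserves $m$, and that $\|Df^{-k}|E\|,\|Df^k|F\|<e^{-\lambda k}$ on $\Lambda$ for some $k$. For every small $\eta>0$, the number $2\eta$ is an expansivity constant for $f|\Lambda$. Moreover there is $K$ such that, for $x\in\Lambda$ and $j\ge1$, the set
$$B_j(x)=\{y\in M:\ d(f^iy,f^ix)\le\eta\ \text{ for }|i|\le j\}$$
satisfies
$$\operatorname{diam}B_j(x)\le Ke^{-\lambda j},\qquad m(B_j(x))\ge K^{-1}\operatorname{Jac}\big(Df^{2j}|E(f^{-j}x)\big)^{-1}.$$
The last inequality is the Bowen–Ruelle volume lemma, applied to $f^{-j}B_j(x)$.

## 3. Two counting lemmas

The first lemma gives many periodic orbits that visit a small set only at prescribed times. The perturbation will be supported near that set.

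**Lemma 2.** *Let $\Lambda$ be a horseshoe of entropy $h$, and let $\varepsilon>0$. Some point $q\in\Lambda$ has arbitrarily small open and closed neighborhoods $Z$ in $\Lambda$ with the following property. For infinitely many $n$ and all $j\ge1$, the set*
$$P_{n,j}=\{x\in\Lambda:\ f^{jn}x=x,\ \text{ and }\ f^ix\in Z\iff i\in n\mathbb Z\}$$
*has at least $e^{jn(h-\varepsilon)}$ elements.*

*Proof.* Identify $\Lambda$ with the space of bi-infinite paths in a strongly connected finite graph. Let $H_k$ be the number of loops of length $k$ at a fixed vertex. Then $H_k\le e^{kh}$ and $\limsup\frac1k\log H_k=h>0$. So we can choose $k$ with
$$h-\varepsilon<h':=\tfrac1k\log(H_k-1)<h.$$
Discard one of these loops. The concatenations of the others, and their shifts, form a closed invariant set $\Lambda'$ of entropy $h'$. Hence $\Lambda'\neq\Lambda$.

Take $q\in\Lambda\setminus\Lambda'$, and any central cylinder $Z\ni q$ disjoint from $\Lambda'$. After passing to a higher block graph, $Z$ corresponds to a single vertex $*$.

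For each $i$, at least $e^{ih'}$ paths of length $i$ avoid $*$. Extend each of them by a shortest path from $*$ and a shortest path to $*$. This gives a loop that meets $*$ only at its ends. The two added lengths are bounded, so a proportion of the paths that is bounded below receive the same pair of lengths. These paths give distinct loops of one length $n=i+O(1)$. For large $i$ there are at least $e^{n(h-\varepsilon)}$ such loops. Each sequence of $j$ of them defines a different point of $P_{n,j}$. ∎

The second lemma is a variant of the usual pruning argument for finding a subgraph of large minimal degree.

**Lemma 3.** *Let $\pi$ be a permutation of a nonempty finite set $P$, with all cycles of length at most $j$. Let $x\mapsto T(x)$ be a map from $P$ to a finite set $\mathcal T$. Then there is a nonempty set $\mathcal K\subset\mathcal T$ such that, for every $T\in\mathcal K$,*
$$\#\{x\in P:\ T(x)=T,\ T(\pi x)\in\mathcal K\}\ \ge\ \frac{\#P}{j\,\#\mathcal T}.$$

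*Proof.* Suppose not. Starting from $\mathcal K=\mathcal T$, repeatedly remove an element that violates the inequality, until none is left. Order $\mathcal T$ by the time of removal. Summing the violated inequalities shows that fewer than $\#P/j$ points $x$ satisfy $T(x)\le T(\pi x)$. But each cycle of $\pi$ contains such a point, namely one where $T(x)$ is smallest, and there are at least $\#P/j$ cycles. ∎

## 4. Proof of Proposition 1

Let $u=\dim E^u$. Take $U$ from (F8a) and $q$ from Lemma 2. Choose a small smooth chart $V$ around $q$, with coordinates $(t,z)\in\mathbb R^u\times\mathbb R^{d-u}$, in which $m$ is Lebesgue measure and $E^u(q)=\mathbb R^u\times\{0\}$. In the chart we use sup norms, which give a distance comparable to the Riemannian one. After shrinking $V$, each space $E^u(y)$, $y\in V$, is the graph of a linear map $S(y)$ with $\|S(y)\|\le1$. The map $S$ is $\theta$-Hölder.

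Fix $Z\subset V$ as in Lemma 2. Fix a smooth function $\chi$ that equals $1$ near $Z$ and has compact support in $V\setminus(\Lambda\setminus Z)$.

Now let $n\to\infty$ along the sequence given by Lemma 2. The symbols $O$, $o$ and $\ll$ refer to this limit, and $c$ denotes various positive constants independent of $n$. Put
$$\delta=e^{-an},\qquad N=\lceil e^{\lambda n/3}\rceil,$$
and define four lengths:
$$\ell=\delta^{4/\theta},\qquad w=\ell/N^2,\qquad \rho=\delta\ell,\qquad \tau=\delta^3\ell .$$
Thickness forces $\lambda<a$, so $\tau\ll\rho\ll w\ll\ell$.

We will use tubes of length $\ell$ and radius $\rho$. Inside them, we will translate disks of radius $w$ so that they hit a target with precision $O(\tau)$.

### Step 1. Periodic points fill a large volume

Let $P=P_{n,2L}\subset Z$, and consider the sets $B_{Ln}(x)$, $x\in P$, from (F8b).

They are pairwise disjoint. Indeed, if two of them met, the two periodic orbits would be $2\eta$-close for a full period, hence for all time.

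Their diameters are $O(e^{-\lambda Ln})=O(\delta^{8/\theta})$. This is $o(\tau)$, because $\tau\ge\delta^{7/\theta}$.

By thickness and Lemma 2, each of them has volume at least
$$c\,e^{-2Ln(h+\varepsilon)}\ \ge\ \frac{c\,e^{-4L\varepsilon n}}{\#P}\ =\ \frac{c\,e^{-\lambda n/8}}{\#P}.$$
Therefore, for every $P'\subset P$,
$$m(\text{closed $\tau$-neighborhood of }P')\ \ge\ c\,e^{-\lambda n/8}\,\frac{\#P'}{\#P}.\tag{1}$$

### Step 2. A recurrent family of tubes

A *tube* is a set
$$T=\{(t,z):\ t\in I,\ |z-\alpha(t)|\le\rho\},$$
where $I$ is a closed cube of the grid $\ell\mathbb Z^u$ and $\alpha:\mathbb R^u\to\mathbb R^{d-u}$ is affine. We write $T=(I,\alpha)$.

There are $O(\ell^{-d})$ cubes $Q$ of the grid $\ell\mathbb Z^d$ that meet $Z$. For each of them, pick $y_Q\in Q$ and cover $Q$ by $O((\ell/\rho)^{d-u})$ tubes that meet $Q$ and have slope $D\alpha=S(y_Q)$. The resulting family $\mathcal T$ covers $Z$, and
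$$\#\mathcal T=O\big(\ell^{-u}\rho^{-(d-u)}\big).$$
For $T=(I,\alpha)\in\mathcal T$, Hölder continuity gives
$$\|S(y)-D\alpha\|=O(\ell^\theta)=O(\delta^4)\quad\text{whenever } d(y,T)=O(\ell).\tag{2}$$

Assign to each $x\in P$ a tube $T(x)\in\mathcal T$ containing it. The map $f^n$ permutes $P$, with cycles of length at most $2L$. Let $\mathcal K\subset\mathcal T$ be the family given by Lemma 3. Call $x\in P$ *good* if $T(f^nx)\in\mathcal K$.

Each $T=(I,\alpha)\in\mathcal K$ contains at least $\#P/(2L\#\mathcal T)$ good points. By (1), their closed $\tau$-neighborhood $G'_T$ has volume at least $c\,e^{-\lambda n/8}\ell^u\rho^{d-u}$. Also,
$$G'_T\subset\{(t,z):\ d(t,I)\le\tau,\ |z-\alpha(t)|\le2\rho\}.$$

Call the cubes of the grid $(\ell/N)\mathbb Z^u$ *cells*. The *core* of a cell is the set of its points at distance at least $3w$ from its boundary. The core omits a fraction $O(1/N)$ of the cell.

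Let $G_T$ be the part of $G'_T$ that lies over the cores of the cells in $I$. We have discarded a volume $O(N^{-1}\ell^u\rho^{d-u})$, and $N^{-1}\ll e^{-\lambda n/8}$. So
$$m(G_T)\ \ge\ c\,e^{-\lambda n/8}\,\ell^u\rho^{d-u}\qquad\text{for all }T\in\mathcal K.\tag{3}$$

### Step 3. Random translations

We claim that one can choose a vector $v_J\in[-5\rho,5\rho]^{d-u}$ for each cell $J$ so that the following holds.

> $(\ast)$ For every $T=(I,\alpha)\in\mathcal K$ and every $b\in\tau\mathbb Z^{d-u}$ with $|b|\le3\rho$, there are a cell $J\subset I$ and a point $t$ in its core such that $(t,\alpha(t)+b+v_J)\in G_T$.

Choose the $v_J$ independently and uniformly. Fix $T$ and $b$. A cell $J\subset I$ succeeds exactly when $b+v_J$ lies in
$$A_J=\{z-\alpha(t):\ (t,z)\in G_T,\ t\in J\}\subset[-2\rho,2\rho]^{d-u}.$$
Since $A_J-b\subset[-5\rho,5\rho]^{d-u}$, Fubini's theorem shows that this has probability
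$$p_J=\frac{\operatorname{Leb}(A_J)}{(10\rho)^{d-u}}\ \ge\ \frac{m\big(G_T\cap(J\times\mathbb R^{d-u})\big)}{(\ell/N)^u(10\rho)^{d-u}}.$$
By (3),
$$\sum_{J\subset I}p_J\ \ge\ c\,e^{-\lambda n/8}N^u\ \ge\ c\,e^{\lambda n/5}.$$
By independence, the probability that every cell fails is at most $\exp(-c\,e^{\lambda n/5})$. There are only $e^{O(n)}$ pairs $(T,b)$. So for large $n$, property $(\ast)$ holds with positive probability. Fix such a choice of the $v_J$.

### Step 4. The perturbation

Take the step function equal to $v_J$ on each cell $J$, and convolve it with a standard mollifier of radius $w$. The result is a smooth map $v:\mathbb R^u\to\mathbb R^{d-u}$ that equals $v_J$ on the $w$-neighborhood of the core of $J$. It satisfies
$$\|v\|_{C^1}=O(\rho/w)=o(1).$$

We cut off the shear $(t,z)\mapsto(t,z+v(t))$ while preserving volume. Put $\psi(t)=\int_0^{t_1}v(\xi,t_2,\dots,t_u)\,d\xi$, and consider the vector field
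$$Y=\big(-\operatorname{div}_z(\chi\psi),\,0,\dots,0\ ;\ \partial_{t_1}(\chi\psi)\big).$$
It is divergence-free and supported in $\operatorname{supp}\chi$. Its nonzero components are $-\nabla_z\chi\cdot\psi$ and $(\partial_{t_1}\chi)\psi+\chi v$. Hence $\|Y\|_{C^1}=O(\|v\|_{C^1})=o(1)$, and $Y=(0,v(t))$ near $Z$.

The time-one map $\Phi$ of $Y$ preserves $m$ and is the identity outside $\operatorname{supp}\chi$. For large $n$ it equals $(t,z)\mapsto(t,z+v(t))$ on a fixed neighborhood of $Z$. Set
$$g_0=f\circ\Phi .$$
Then $g_0\to f$ in $\mathrm{PH}$ as $n\to\infty$.

### Step 5. Admissible disks return

Let $(I,\alpha)\in\mathcal K$. The graph of a $C^1$ map $\varphi:I\to\mathbb R^{d-u}$ is an *admissible disk* if
$$|\varphi-\alpha|\le3\rho,\qquad\|D\varphi-D\alpha\|\le\delta^3 .$$
It is *strictly admissible* if these bounds hold with $2\rho$ and $\delta^3/2$.

**Claim.** *For large $n$ there is a neighborhood $\mathcal V$ of $g_0$ with the following property. For every $g\in\mathcal V$, every admissible disk $\Gamma$ contains a compact set $\Gamma'$ such that $g^i(\Gamma')\subset U$ for $0\le i\le n$ and $g^n(\Gamma')$ is a strictly admissible disk.*

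*Proof.* Let $\Gamma$ be the graph of $\varphi$. All the estimates below are uniform in $\Gamma$.

The function $\varphi-\alpha$ varies by at most $\delta^3\ell=\tau$ on $I$. So it stays within $2\tau$ of a constant $b$ of the kind considered in $(\ast)$. By $(\ast)$, there are a cell $J\subset I$, a point $t_*$ in its core, and a good point $x$ such that $y_*=(t_*,\varphi(t_*))$ satisfies
$$|\Phi(y_*)-x|\le3\tau .$$

Let $\Delta$ be the part of $\Gamma$ over $\{|t-t_*|\le w\}$. On $\Delta$, the map $\Phi$ is the translation by $(0,v_J)$, which does not change slopes. Hence $\Phi(\Delta)$ lies within $O(w)$ of $x$, and by (2) its tangent planes make an angle $O(\delta^3)$ with $E^u_f$.

For $0\le i\le n$, the map $f^i$ has Lipschitz constant at most $1/\delta$. So $f^i\Phi(\Delta)$ lies within $O(w/\delta)=o(1)$ of $f^ix$. For $0<i<n$ we have $f^ix\in\Lambda\setminus Z$, so $f^i\Phi(\Delta)$ misses $\operatorname{supp}\chi$. It follows that
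$$g_0^i=f^i\circ\Phi\quad\text{on }\Delta,\qquad 1\le i\le n.$$

Thus the following hold for $g=g_0$:

- (i) $g^i(\Delta)$ lies within $o(1)$ of $f^ix$ for $0\le i\le n$;
- (ii) $|g^n(y_*)-f^nx|=O(\tau/\delta)=o(\rho)$;
- (iii) the tangent planes of $g^n(\Delta)$ make an angle $o(\delta^3)$ with $E^u_f$;
- (iv) $Dg^n$ expands vectors tangent to $\Delta$ by at least $c\,e^{\lambda n}$.

Property (iii) holds because, by domination, $Df^n$ contracts small angles with $E^u_f$ by a factor $o(1)$. For (iv), note that $E^u_f\subset E$ on $\Lambda$. So $Df^k$ expands $E^u_f$ by more than $e^{\lambda k}$ on a neighborhood of $\Lambda$, where $k$ is as in the definition of thickness. The components along $E^c_f\oplus E^s_f$ are negligible by domination.

For each fixed $n$, the maps $g^i$ with $i\le n$ depend continuously on $g$ in the $C^1$ topology. Hence (i)–(iv), with their bounds relaxed by a factor $2$, hold for all $g$ in a neighborhood $\mathcal V$ of $g_0$ that does not depend on $\Gamma$.

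Since $x$ is good, the tube $T(f^nx)=(I',\alpha')$ belongs to $\mathcal K$. By (i) and (iii), the disk $g^n(\Delta)$ lies in $V$ and has slope at most $2$. By (iv), every path in this disk from $g^n(y_*)$ to its boundary has length at least $c\,e^{\lambda n}w\gg\ell$. Therefore $g^n(\Delta)$ contains a graph through $g^n(y_*)$ over the cube of radius $2\ell$ centered at the $t$-coordinate of $g^n(y_*)$. Call the corresponding $C^1$ map $\varphi'$. By (ii), this cube contains $I'$.

By (iii) and (2),
$$\|D\varphi'-D\alpha'\|=o(\delta^3)+O(\delta^4)=o(\delta^3).$$
Since $f^nx$ lies in the tube $(I',\alpha')$, property (ii) then gives
$$|\varphi'-\alpha'|\le\rho+o(\rho)+o(\delta^3\ell)\le2\rho .$$
So the graph of $\varphi'|I'$ is strictly admissible. Let $\Gamma'\subset\Delta$ be its preimage under $g^n$. By (i), $g^i(\Gamma')\subset U$ for $0\le i\le n$. ∎

### Step 6. Conclusion

Fix a large $n$ and shrink $\mathcal V$, so that $\mathcal V$ lies in the prescribed neighborhood of $f$ and (F8a) applies throughout $\mathcal V$. Admissible disks are almost tangent to $E^u_f$, so we may also assume that they are transverse to $E^c_g\oplus E^s_g$ for all $g\in\mathcal V$. Fix $g\in\mathcal V$.

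*Every admissible disk $\Gamma_0$ meets $W^-(\Lambda_g)$.* Iterating the Claim gives strictly admissible disks $\Gamma_{j+1}=g^n(\Gamma'_j)$. The compact sets $g^{-jn}(\Gamma_j)\subset\Gamma_0$ are nonempty and nested. A point in their intersection has its whole forward orbit in $U$, so it lies in $W^-(\Lambda_g)$.

*The leaves of $\mathcal W^u_g$ through some nonempty open set contain admissible disks.* Admissible disks exist because $\mathcal K\neq\emptyset$. Take one, $\Gamma_0$, and the sequence $\Gamma_j\subset g^{jn}(\Gamma_0)$ as above. By domination, the angle between $\Gamma_j$ and $E^u_g$ tends to $0$ uniformly.

By the Arzelà–Ascoli theorem, a subsequence of these graphs, all associated with the same tube, converges uniformly. The convergence is $C^1$, since $E^u_g$ is continuous. The limit $\Gamma_\infty$ is strictly admissible and tangent to $E^u_g$, so it lies in a leaf of $\mathcal W^u_g$. Compact pieces of leaves vary continuously in the $C^1$ topology. Hence $\mathcal W^u_g(y)$ contains an admissible disk for every $y\in M$ near the center of $\Gamma_\infty$.

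These two statements show that $\Lambda_g$ is a blender for every $g\in\mathcal V$. This proves Proposition 1. ∎

## 5. From blenders to ergodicity

The following argument is that of [RRTU] and [ACW2]. We include it for completeness.

**Proposition 4.** *Let $g\in\mathrm{PH}$ be accessible and $C^r$, $r>1$, with a dominated splitting $TM=E\oplus F$. Suppose that:*

- *the set $X=\{x:\ E^+(x)=E(x),\ E^-(x)=F(x)\}$ has positive volume;*
- *some horseshoe $\Lambda$, with unstable bundle $E$ and stable bundle $F$, is a blender for both $g$ and $g^{-1}$.*

*Then $g$ is ergodic, non-uniformly Anosov and Bernoulli.*

*Proof.* Let $X^+=\{x: E^+(x)\supset E(x)\}$ and $X^-=\{x: E^-(x)\supset F(x)\}$. Both sets contain $X$. Their union has full volume, because every exponent along $E$ is larger than every exponent along $F$. Fix a periodic orbit $\gamma\subset\Lambda$.

We show that almost every $x\in X^+$ lies in $H^+(\gamma)$. Both sets are invariant, and almost every orbit is dense by (F3). Since $\Lambda$ is a blender, we may therefore assume that $\mathcal W^u(x)$ contains a point $z\in W^-(y)$ with $y\in\Lambda$. Then $z\in W^+(x)$ and $T_zW^-(y)=F(z)$.

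This intersection is transverse. Indeed, we may assume that $g^{-j}x$ returns to a fixed Pesin block along a sequence $j\to\infty$. On such a block the local unstable manifolds form a compact family in the $C^1$ topology. Along this sequence, the tangent space of $W^+(g^{-j}x)$ at $g^{-j}z$ therefore becomes arbitrarily close to $E^+(g^{-j}x)\supset E(g^{-j}x)$. So it is eventually transverse to $F$. By invariance, $T_zW^+(x)+F(z)=T_zM$.

Since $W^-(\gamma)$ accumulates in the $C^1$ topology on every compact piece of $W^-(y)$, we get $x\in H^+(\gamma)$.

Symmetrically, $X^-\subset H^-(\gamma)$ mod 0. So $H^+(\gamma)$ and $H^-(\gamma)$ have positive volume, and their union has full volume. By (F5), $g$ is ergodic. The invariant set $X$ then has full volume, so $g$ is non-uniformly Anosov.

By (F4), it remains to show that all powers of $g$ are ergodic. Write $\Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_p$, where the pieces are cyclically permuted and $g^p$ is topologically mixing on each. Consider the sets
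$$\{x:\ \mathcal W^u(x)\cap W^-(\Lambda_i)\ne\emptyset\},\qquad 1\le i\le p.$$
They are countable unions of compact sets, they are cyclically permuted by $g$, and their union has nonempty interior. By Baire's theorem, each of them has nonempty interior. The same holds for $g^{-1}$.

So for every $j\geq1$, the map $g^{pj}$ and its horseshoe $\Lambda_1$ satisfy the hypotheses of the proposition. By the first part of the proof, $g^{pj}$ is ergodic. Hence so is $g^j$. ∎

## 6. Proof of the Theorem

Let $\mathcal U\subset\mathrm{PH}$ be open and nonempty. It suffices to find a nonempty open subset of $\mathcal U$ in which Proposition 4 applies to every $C^r$ map, $r>1$. We then take $\mathcal G$ to be the union of all these subsets.

**A hyperbolic set of positive volume.** By (F3), we may assume that all maps in $\mathcal U$ are accessible. By (F1), $\mathcal U$ contains a non-uniformly Anosov map $f_0$. Its dominated splitting has a continuation $E_g\oplus F_g$ for $g$ near $f_0$. For $k\geq 1$, define the continuous function
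$$\phi_g=\tfrac1k\max\big(\log\|Dg^{-k}|E_g\|,\ \log\|Dg^k|F_g\|\big).$$
As $k\to\infty$, the functions $\phi_{f_0}$ are uniformly bounded and converge almost everywhere to a negative function. Fix $k$ with $\int\phi_{f_0}\,dm<0$. Shrink $\mathcal U$ around $f_0$ so that $\int\phi_g\,dm<0$ for all $g\in\mathcal U$.

For $g\in\mathcal U$, the Birkhoff average of $\phi_g$ is negative on an invariant set $X_g$ of positive volume. By subadditivity, $E^+=E_g$ and $E^-=F_g$ almost everywhere on $X_g$. This is the first hypothesis of Proposition 4.

**A thick horseshoe.** By (F2), choose a $C^\infty$ map $f\in\mathcal U$. Using (F7), shrink $\mathcal U$ around $f$ and fix $a$ and $\theta$ so that $\|Dg^{\pm1}\|\le e^a$ for all $g\in\mathcal U$, and $E^u_g,E^s_g$ are $\theta$-Hölder for all $C^2$ maps $g\in\mathcal U$.

By (F4), $X_f$ contains an ergodic component of positive volume. Let $\mu$ be the normalized volume on it. Then $\int\phi_f\,d\mu<-\lambda$ for some $\lambda>0$. By (F4) applied to $f$ and $f^{-1}$,
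$$h_\mu(f)=\int\log\operatorname{Jac}(Df|E_f)\,d\mu=\int\log\operatorname{Jac}(Df^{-1}|F_f)\,d\mu>0 .$$

Let $\varepsilon$ be the number that Proposition 1 associates with $a,\lambda,\theta$. By (F6), there is a horseshoe $\Lambda$ of entropy $h>h_\mu(f)-\varepsilon/2$ whose invariant probability measures $\nu$ are all so close to $\mu$ that
$$\int\phi_f\,d\nu<-\lambda,\qquad \int\log\operatorname{Jac}(Df|E_f)\,d\nu<h+\varepsilon,\qquad\int\log\operatorname{Jac}(Df^{-1}|F_f)\,d\nu<h+\varepsilon .$$

We now use the semi-uniform subadditive ergodic theorem [SS]. If a subadditive sequence of continuous functions $\psi_j$ on a compact invariant set satisfies $\lim\frac1j\int\psi_j\,d\nu<\beta$ for every invariant probability $\nu$, then $\psi_j<j\beta$ everywhere for all large $j$. Apply this to the logarithms of the four quantities in the definition of thickness, over $f$ or $f^{-1}$ as appropriate. It shows that $E_f\oplus F_f$ is the hyperbolic splitting of $\Lambda$ and that $\Lambda$ is $(\lambda,\varepsilon)$-thick.

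Shrink $\mathcal U$ around $f$ once more, so that for all $g\in\mathcal U$ the continuation $\Lambda_g$ is $(\lambda,\varepsilon)$-thick, with hyperbolic splitting $E_g\oplus F_g$.

**Two perturbations.** By Proposition 1, there is a nonempty open set $\mathcal U_1\subset\mathcal U$ on which $\Lambda_g$ is a blender for $g$. By (F2), choose a $C^\infty$ map $f_1\in\mathcal U_1$. Apply Proposition 1 to $f_1^{-1}$ and $\Lambda_{f_1}$. This gives a nonempty open set $\mathcal U_2\subset\mathcal U_1$ on which $\Lambda_g$ is also a blender for $g^{-1}$.

Proposition 4 applies to every $C^r$ map in $\mathcal U_2$, $r>1$. This proves the Theorem. ∎
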